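\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\pf}{PF}
\newcommand{\D}{\mathscr{D}}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title{A short construction of relative train track maps\\ on graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lyman's theorem that, under either of two hypotheses, a homotopy equivalence of a graph of groups is represented by a relative train track map. One fold and an averaging argument improve a stratum without disturbing the others. The proof needs no finite generation assumptions, and it reduces both hypotheses to a single case.
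\end{abstract}

Iterating a homotopy equivalence of a graph usually causes the images of edges to backtrack. Bestvina and Handel \cite{BH92} represented every irreducible outer automorphism of a finitely generated free group by a \emph{train track map,} for which this never happens, and every outer automorphism by a \emph{relative train track map.} Both notions make sense for a group $F$ acting on a tree $T$. There an automorphism $\Phi$ of $F$ is represented by a map $f\colon T\to T$ that is \emph{$\Phi$-twisted,} meaning that
\[ f(hx)=\Phi(h)f(x)\qquad\text{for all } h\in F,\ x\in T. \]

\begin{THM}[Tree version]\label{main}
Let $F$ act cocompactly on a simplicial tree $T$ with deformation space $\D$. Let $\Phi$ be an automorphism of $F$ with outer class $\varphi$, and let $f\colon T\to T$ be a $\Phi$-twisted homotopy equivalence. Assume one of the following.
\begin{enumerate}
\item For some tree in $\D$, no positive power of $\Phi$ maps an edge stabilizer properly into a conjugate of itself.
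\item The valences of all vertices of all reduced trees in $\D$ have a common finite bound.
\end{enumerate}
Then some tree $T'\in\D$ carries a $\Phi$-twisted relative train track map $f'$. When $\varphi$ is irreducible, $f'$ may be taken to be a train track map.
\end{THM}

The \emph{deformation space} of $T$ \cite{Forester,GL} consists of the cocompact $F$-trees in which the same subgroups have fixed points as in $T$. A tree is \emph{reduced} if no orbit of its edges can be collapsed without leaving $\D$.

Theorem~\ref{main} contains the main theorem of Lyman \cite{Lyman}. The first hypothesis in that paper is that a reduced tree has finitely generated edge stabilizers and satisfies the condition in item 1 for all \emph{generalized} edge stabilizers, a class which includes the edge stabilizers. The second is that $F$ is finitely generated, that $T$ is locally finite, and that certain trees of $\D$, among them all the reduced ones, fall into finitely many isomorphism types. This implies item 2; see Section~\ref{locallyfinite}. That $f$ be a homotopy equivalence is assumed in the abstract and the proofs of \cite{Lyman}, and it is forced by the conclusion, since relative train track maps are homotopy equivalences by definition. Passing to quotients gives the other form of the theorem.

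\setcounter{THM}{0}
\begin{THM}[Graph of groups version]
Let $\varphi$ be the outer automorphism induced by a homotopy equivalence of a finite, connected graph of groups $\mathcal G$ whose Bass--Serre tree satisfies item 1 or item 2. Then $\varphi$ is represented by a relative train track map on a graph of groups homotopy equivalent to $\mathcal G$, and by a train track map when $\varphi$ is irreducible.
\end{THM}

There are two established routes to such theorems. The combinatorial one of \cite{BH92}, extended in \cite{CollinsTurner,Sykiotis,Lyman}, follows the eigenvalues of all strata through subdivisions, folds, and valence-one and valence-two homotopies. It alternates these with core subdivision and the collapsing of inessential connecting paths, which in \cite{Lyman} terminates by a theorem of Dunwoody on folding sequences. The metric route of Bestvina \cite{Bestvina} minimizes displacement in the Lipschitz metric, and needs optimal maps and a compactness argument. Francaviglia and Martino \cite{FM} carry it out for free products, including the reducible case. Meinert \cite{Meinert} does so for irreducible automorphisms of deformation spaces with finitely many orbits of simplices.

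We borrow from both. From \cite{BH92} we take the plan of minimizing Perron--Frobenius eigenvalues of matrices of bounded size. From \cite{Bestvina,FM} we take the ideas of folding illegal turns by a small amount and of studying a stratum with the lower strata collapsed. The link between the two routes is Lemma~\ref{round}, which rounds any Lipschitz map to a map sending vertices to vertices while controlling its eigenvalues. Its nearest ancestor is the valence-two homotopy of \cite{BH92}. With it one fold suffices, and no compactness is needed. The remaining axioms are obtained in one step by giving each gate its own vertex, a device modeled on the infinitesimal edges of \cite{BH95}. The first assertion of Lemma~\ref{stabilizers} is Lyman's observation, which we reprove. We assume only basic Bass--Serre and Perron--Frobenius theory. We do not discuss algorithms.

Section~\ref{maps} shows how to exchange one stratum for another. Section~\ref{traintracks} improves a stratum that is not a train track. Section~\ref{relative} proves Theorem~\ref{main} under item 1, and Section~\ref{locallyfinite} reduces item 2 to item 1, with one easy exception.

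\section{Maps of forests}\label{maps}

In this section we fix language and describe the operations we perform on trees. All trees and forests carry a cocompact action of $F$ without inversions (subdivide if necessary), and subforests are $F$-invariant. The stabilizer of $x$ is $F_x$. A subgroup is \emph{elliptic} if it fixes a point in the trees of $\D$. An elliptic subgroup that preserves a subtree of such a tree fixes a vertex of the subtree, namely the projection of a fixed vertex.

A twisted map between two trees exists precisely when $\Phi$ carries vertex stabilizers into vertex stabilizers, and any two are equivariantly homotopic along segments. So our assumption on $f$ says that \emph{$\Phi$ and $\Phi^{-1}$ preserve ellipticity,} and every tree in $\D$ has twisted self-maps, all of them homotopy equivalences.

A twisted self-map of a forest is \emph{straight} if it sends vertices to vertices and sends each edge either to a vertex or homeomorphically onto a segment. To specify one, it suffices to give a twisted map of the vertex set that sends each component into a component. A \emph{topological representative} is a straight map of a tree in $\D$ that sends no edge to a vertex.

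A topological representative is simplicial after subdividing its domain, so it descends to a map of the quotient graph of groups inducing $\varphi$ \cite[Section 4]{Bass}. The notions defined below for trees are the lifts of the notions of the same names for graphs of groups. We therefore prove only the tree version of Theorem~\ref{main}.

\paragraph{Strata and Layers.}
Let $f\colon X\to X$ be straight, and let $e_1,\dots,e_n$ represent the orbits of unoriented edges. The $ij$th entry of the \emph{transition matrix} is the number of translates of $e_i$ in $f(e_j)$. Putting this matrix in block triangular form gives a \emph{filtration} $X_0\subset\dots\subset X_m=X$ by $f$-invariant subforests, where $X_0$ is the vertex set $V(X)$ and each diagonal block is irreducible or zero. The \emph{stratum} $H_r$ is the set of edges of $X_r$ not in $X_{r-1}$. Its \emph{eigenvalue} is the spectral radius of its block, and it is \emph{exponentially growing} if this exceeds $1$.

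In that case, collapse each component of $X_{r-1}$ in $X_r$ to a vertex and discard isolated vertices. On the resulting forest $S$, whose edge set is $H_r$, the map $f$ induces a straight map $g\colon S\to S$. We call $g$ the \emph{layer} of $H_r$. Its transition matrix is the block of $H_r$.

We use the following facts about nonnegative matrices \cite{Seneta}. The spectral radius of an irreducible matrix is a simple eigenvalue with a positive left eigenvector, so the eigenvalue and the normalized eigenvector vary continuously. It drops strictly if an entry is decreased or if we pass to a proper principal submatrix. An irreducible integer matrix with spectral radius at most $1$ is a permutation matrix. For any nonnegative $A$ and positive $w$, either of $Aw\le cw$ and $wA\le cw$ bounds the spectral radius by $c$.

\paragraph{Complexity.}
A vertex is \emph{regular} if its stabilizer fixes every incident edge, and \emph{singular} otherwise. A regular vertex has the same valence as its image in the quotient graph, and stabilizers are constant along a path that avoids singular vertices. Put
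\[ \kappa(X)=b_1(F\backslash X)+\#\{\text{orbits of singular vertices}\}, \]
where $b_1$ is the first Betti number. The first term is the same for all trees in $\D$, because the fundamental group of the quotient graph is $F$ modulo the subgroup generated by the elliptic subgroups \cite[I.5.4]{Serre}.

\begin{lem}\label{kappa}
Passing to a subforest or collapsing orbits of edges does not increase $\kappa$.
\end{lem}

\begin{proof}
The first claim is clear. Collapsing a loop of the quotient graph lowers $b_1$ by one and creates at most one singular orbit. Collapsing any other edge preserves $b_1$ and merges two orbits of vertices into one, which is regular if both were.
\end{proof}

\paragraph{Tidying.}
We use two standard moves on a straight map $f$ of a tree $T\in\D$. If $T$ has a leaf, we may \emph{prune:} delete its orbit and the incident edges, compose $f$ with the retraction, and straighten. If an $f$-invariant subforest contains an edge and its components have elliptic stabilizers, we may \emph{collapse} those components. Each move stays in $\D$ and replaces the transition matrix by a proper principal submatrix. Call $f$ \emph{tidy} if neither move applies.

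A tidy map is a topological representative. Indeed, if $f(e)$ is a vertex, then $f$ sends each component $C$ of $V(T)\cup Fe$ to a vertex. So $\Phi(F_C)$ is elliptic, hence so is $F_C$, and we can collapse. The definition in \cite{Lyman} says that $\varphi$ is \emph{irreducible} if every tidy map has an irreducible transition matrix.

\paragraph{Substitution.}
A \emph{substitute} for a layer $g\colon S\to S$ is a straight map $g'\colon S'\to S'$ of a forest with the following properties.
\begin{enumerate}
\item[(S1)] $V(S')$ contains the $F$-set $V(S)$ of \emph{old} vertices, on which $g'=g$. Each component of $S'$ meets $V(S)$ in the vertex set of a component of $S$.
\item[(S2)] The remaining, \emph{new} vertices are regular. Each edge of $S'$ at an old vertex $v$ has the same stabilizer as some edge of $S$ at $v$.
\end{enumerate}

\begin{lem}\label{substitute}
Let $f$ be a straight map of $T\in\D$, and let $g'\colon S'\to S'$ be a substitute for the layer $g\colon S\to S$ of $H_r$. Replacing $H_r$ by the edges and new vertices of $S'$ yields a tree $T'\in\D$ with a straight map $f'$ such that:
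\begin{enumerate}
\item $f'=f$ on $V(T)$, and $f'(w)=g'(w)$ whenever $w$ and $g'(w)$ are new;
\item the strata of $f'$ are those of $f$, with $H_r$ replaced by the strata of $g'$, and all keep their blocks and layers;
\item every edge stabilizer of $T'$ is an edge stabilizer of $T$, and $\kappa(T')\le\kappa(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each old vertex $v$ is a component of $T_{r-1}$. Given an edge $e'$ of $S'$ at $v$, choose an edge of $S$ at $v$ with the same stabilizer, and attach $e'$ at the vertex where that edge meets the component $v$. Do this equivariantly. Let $T'_{r-1}$ be $T_{r-1}$ together with the new vertices, and let $T'_r$ also include the edges of $S'$. Collapsing the components of $T'_{r-1}$ in $T'_r$ gives $S'$ and some isolated vertices, so $T'_r$ is a forest. By (S1) its components correspond to those of $T_r$. Hence $T'/T'_r=T/T_r$, and $T'$ is a tree.

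By following a path to the nearest old vertex, we see from (S2) that the stabilizer of each edge and each new vertex of $S'$ is an edge stabilizer of $T$. Since $V(T)\subset V(T')$, it follows that $T'\in\D$. Our choice of attaching points creates no singular vertices, so item 3 holds.

Let $f'=f$ on $V(T)$. For a new vertex $w$, the elliptic group $\Phi(F_w)$ preserves the component $g'(w)$ of $T'_{r-1}$. Let $f'(w)$ be a vertex of that component fixed by $\Phi(F_w)$, again choosing equivariantly. The resulting straight map agrees with $f$ on $T_{r-1}$, induces $g'$ on $S'$, and induces the same map as $f$ on $T/T_r$. Items 1 and 2 follow.
\end{proof}

\section{Train Track Maps}\label{traintracks}

In this section we improve a single layer. A \emph{direction} at a vertex is an oriented edge starting there, and a \emph{turn} is a pair of directions at one vertex. A path \emph{takes} the turn $\{\bar e,e'\}$ if $e'$ follows $e$ in it. For a straight map $g$ that sends no edge to a vertex, let $Dg(d)$ be the first edge of $g(d)$. A turn is \emph{illegal} if some iterate of $Dg$ identifies its two directions, and \emph{legal} otherwise. Illegality is an equivalence relation on the directions at a vertex, and its classes are the \emph{gates.} Note that $Dg$ preserves both legality and illegality. The map $g$ is a \emph{train track map} if the image of each edge takes only legal turns, or equivalently if all iterates of $g$ are injective on edges.

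We name the condition on a tree that appears in item 1 of Theorem~\ref{main}:
\begin{equation}
\Phi^n(F_e)\le F_{he}\ \Longrightarrow\ \Phi^n(F_e)=F_{he}
\qquad(e\text{ an edge},\ h\in F,\ n\ge1). \tag{N}
\end{equation}
For the rest of the section, $g\colon S\to S$ is a layer, with eigenvalue $\lambda>1$, of a straight map of a tree satisfying (N).

\begin{thm}\label{improve}
If $g$ is not a train track map, it has a substitute whose exponentially growing strata each have eigenvalue less than $\lambda$ and at most $3\kappa(S)$ orbits of edges.
\end{thm}

We will fold to make the Lipschitz constant less than $\lambda$, forget the superfluous vertices, and round the result to a straight map. Condition (N) enters only through the next lemma.

\begin{lem}\label{stabilizers}
If $e'$ is an edge of $g(e)$, then $\Phi(F_e)=F_{e'}$. The directions in a gate have a common stabilizer and lie in distinct orbits, so gates are finite. The map $g$ sends singular vertices to singular vertices.
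\end{lem}

\begin{proof}
Since $\Phi(F_e)$ fixes $g(e)$, we have $\Phi(F_e)\le F_{e'}$. By irreducibility some path $g^n(e')$ crosses a translate $he$, so $\Phi^{n+1}(F_e)\le\Phi^n(F_{e'})\le F_{he}$. By (N) these groups are equal, which proves the first claim.

Thus $Dg^n(d)$ has stabilizer $\Phi^n(F_d)$, and so the directions in a gate have equal stabilizers. If $d$ and $hd$ share a gate, then $\Phi^n(h)$ fixes $Dg^n(d)$ for some $n$, so $hd=d$. Finally, if $h$ fixes $v$ and moves a direction $d$ at $v$, then $\Phi(h)$ fixes $g(v)$ and moves $Dg(d)$.
\end{proof}

\paragraph{Folding.}
A \emph{metric forest} has $F$-invariant positive edge lengths. Lipschitz conditions refer to the path metric on each component.

\begin{lem}\label{fold}
If $g$ is not a train track map, there are a metric forest $\hat S$ with $b_1(F\backslash\hat S)=b_1(F\backslash S)$, a number $\mu<\lambda$, and a twisted $\mu$-Lipschitz map $\hat g\colon\hat S\to\hat S$, not necessarily straight, satisfying \textup{(S1)} and \textup{(S2)}.
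\end{lem}

\begin{proof}
For directions $d,d'$ in one gate, let $\delta(d,d')$ be the least $n\ge0$ with $Dg^n(d)=Dg^n(d')$. Suppose that $g(e_1)$ takes the illegal turn $\{a,b\}$ at the vertex $z$.

Multiply the column of $e_1$ in the transition matrix by $1-\epsilon$, where $\epsilon>0$ is small. The new matrix has spectral radius $\mu<\lambda$. Use its positive left eigenvector $\ell$, scaled to have least entry $3$, to assign lengths to the edges. Then
\[ \ell(g(e_1))=\mu\,\ell(e_1)+2\eta,\qquad \ell(g(e_j))=\mu\,\ell(e_j)\quad(j\ne1), \]
where $2\eta=\epsilon\,\ell(g(e_1))$. As $\epsilon\to0$ we have $\mu\to\lambda$ and $\eta\to0$. Fix $\epsilon$ so that $\mu>1$ and $\eta\le\mu^{-\delta(a,b)}$.

For every pair $d,d'$ in a gate, isometrically identify their initial segments of length $\mu^{-\delta(d,d')}$. This is an equivalence relation, because $\delta(d,d'')\le\max\{\delta(d,d'),\delta(d',d'')\}$. Call the quotient $\hat S$. For each gate, we have replaced the finite star formed by its initial unit segments by a finite tree. Distinct stars meet only at their centers, and by Lemma~\ref{stabilizers} each star embeds in $F\backslash S$. So $\hat S$ is a forest with the same components as $S$, and $b_1$ is unchanged. We take its vertices to be $V(S)$ and the new branch points. By Lemma~\ref{stabilizers} again, each point of the tree of a gate, other than the old vertex, has the same stabilizer as the directions in the gate. This gives (S2).

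Map $S$ to $\hat S$ by running each edge $e$ along $g(e)$ at speed $\mu$ and projecting. On $e_1$, and equivariantly on its translates, skip the part of $g(e_1)$ within distance $\eta$ of $z$. The two ends of the skipped part are identified in $\hat S$, so this map is continuous. The point at distance $s\le\mu^{-1}$ along a direction $d$ goes to the point at distance $\mu s$ along $Dg(d)$, since the skipped part is at distance at least $2$ from the ends of $g(e_1)$. For distinct $d,d'$ in a gate we have $\delta(Dg(d),Dg(d'))=\delta(d,d')-1$. Hence identified points have the same image, and the map descends to the required $\hat g$.
\end{proof}

\paragraph{Rounding.}
We make a Lipschitz map straight by cutting each edge at one point and pushing the images of vertices away from the cuts. Each row of the resulting transition matrix depends on only one cut, so we can make all rows at least as good as average at once.

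\begin{lem}\label{round}
Let $q$ be a twisted $\mu$-Lipschitz self-map of a metric forest $R$, where $\mu<\lambda$. There is a straight map $g'\colon R\to R$ whose transition matrix has spectral radius less than $\lambda$. It induces the same map on components as $q$, and $g'(v)=q(v)$ whenever $v$ and $q(v)$ are vertices.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ represent the orbits of edges, with lengths $\ell_1,\dots,\ell_n$. Let $\sigma_j$ be the segment joining the $q$-images of the endpoints of $e_j$. Put $N_j(x)=|Fx\cap\sigma_j|$, and let $A_{ij}$ be the average of the step function $N_j$ over $e_i$. Then
\[ \sum_i\ell_iA_{ij}=\operatorname{length}(\sigma_j)\le\mu\ell_j, \]
so $A$ has spectral radius at most $\mu$. Writing $\mathbf 1$ for the vector of ones, the positive vector $w=\sum_{k\ge0}\lambda^{-k}A^k\mathbf 1$ satisfies $Aw=\lambda(w-\mathbf 1)$.

The average of $\sum_jN_jw_j$ over $e_i$ is $(Aw)_i<\lambda w_i$. So we may choose an interior point $x_i$ of $e_i$, outside the finitely many orbits that meet $q(V(R))$, with
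\[ \sum_jN_j(x_i)w_j<\lambda w_i. \]
Each component of $R\setminus\bigcup_iFx_i$ contains exactly one vertex. For $v\in V(R)$, let $g'(v)$ be the vertex in the component containing $q(v)$. The edge $he_i$ lies in $g'(e_j)$ exactly when $hx_i\in\sigma_j$. Thus the transition matrix of $g'$ is $(N_j(x_i))$, and the last display shows that its spectral radius is less than $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{improve}]
Take $\hat g\colon\hat S\to\hat S$ from Lemma~\ref{fold}, and let $\Sigma$ be the set of singular vertices of $S$. By (S2), all other vertices of $\hat S$ are regular. Delete leaves outside $\Sigma$ together with their edges, one orbit at a time, for as long as possible. Then remove from the vertex set the valence-two vertices outside $\Sigma$, sparing one orbit over each component of the quotient that would be left without vertices. Call the resulting metric forest $R\subset\hat S$.

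Suppose a component of $F\backslash R$ has $E$ edges, Betti number $b$, and $V$ vertices, of which $s$ come from $\Sigma$. Unless it is a point or a single loop, its other vertices have valence at least three, so $2E\ge3V-2s\ge3(E-b)-2s$. In every case $E\le3b+2s$. Hence $R$ has at most $3\kappa(S)$ orbits of edges.

Apply Lemma~\ref{round} to $\hat g|_R$ followed by the nearest-point retraction $\hat S\to R$. The resulting map $g'$ agrees with $g$ on $\Sigma$, because $g(\Sigma)\subset\Sigma$.

It remains to restore the other old vertices. Regard the vertices of $R$ outside $\Sigma$ as new. For each $v\in V(S)\setminus\Sigma$, choose a vertex $u$ of $R$ nearest to $v$ in $\hat S$. The segment from $v$ to $u$ meets $\Sigma$ at most in $u$. So its edges have stabilizer $F_v$, as does $u$ if $u\notin\Sigma$. In particular we may choose $u$ equivariantly. Form $S'$ from $R$ by adding each such $v$ as a separate vertex, joined to $u$ by an edge, and set $g'(v)=g(v)$. Then (S1) and (S2) hold. The image of an added edge has an endpoint in $R$, so it contains at most one added edge. Since $R$ is $g'$-invariant, every exponentially growing stratum of $g'$ lies in $R$ and has the required size and eigenvalue.
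\end{proof}

\section{Relative Train Track Maps}\label{relative}

We now assemble the layers. A path in $T_r$ is \emph{$r$-legal} if every turn it takes with both directions in $H_r$ is legal. Following \cite{BH92,Lyman}, a topological representative $f\colon T\to T$ is a \emph{relative train track map} if each exponentially growing stratum $H_r$ satisfies the following.
\begin{enumerate}
\item[(EG-i)] $Df$ sends directions in $H_r$ to directions in $H_r$.
\item[(EG-ii)] If a path in $T_{r-1}$ joins two distinct vertices of $H_r$, then these have distinct $f$-images.
\item[(EG-iii)] The image of an $r$-legal segment is an $r$-legal path.
\end{enumerate}
A train track map with a single stratum is an example.

\begin{thm}\label{rtt}
The conclusions of Theorem~\ref{main} hold if some tree in $\D$ satisfies \textup{(N)}.
\end{thm}

\paragraph{Eigenvalues.}
Fix $L$, and call a straight map of a tree $T\in\D$ \emph{bounded} if $T$ satisfies (N), if $3\kappa(T)\le L$, and if each exponentially growing stratum has at most $L$ orbits of edges. We take $L$ large enough that bounded maps exist. Let $\pf(f)$ be the multiset of eigenvalues of the exponentially growing strata. Write $\pf(f')<\pf(f)$ if the largest number whose multiplicities differ occurs less often in $\pf(f')$. A bounded map minimizing $\pf$ is \emph{extremal.}

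\begin{lem}\label{extremal}
Extremal maps exist, and all their layers are train track maps. Pruning or collapsing an extremal map gives an extremal map and removes no exponentially growing edge.
\end{lem}

\begin{proof}
Let $M$ be an irreducible integer matrix of size at most $L$ and spectral radius $\lambda$. Each nonzero entry lies on a cycle of some length $k\le L$, so $M_{ij}\le(M^k)_{jj}\le\lambda^L$. Thus only finitely many eigenvalues below any given number occur for bounded maps. Below a given value of $\pf$, our order is therefore the lexicographic order on a fixed finite number of multiplicities. This is a well-order, so a minimum exists.

If a layer of a bounded map is not a train track map, then Theorem~\ref{improve} and Lemmas~\ref{kappa} and~\ref{substitute} give a bounded map with smaller $\pf$. Under pruning or collapsing, each exponentially growing stratum either survives whole or gives way to strata, possibly none, with fewer edges and smaller eigenvalues. The result is bounded by Lemma~\ref{kappa}, so for an extremal map only the first alternative occurs.
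\end{proof}

\paragraph{Separating Gates.}
Let $H_r$ have layer $g\colon S\to S$, and write $o(d)$ for the initial vertex \emph{in $T$} of a direction $d$ in $H_r$. Consider the following properties.
\begin{enumerate}
\item[(G1)] $f(o(d))=o(Dg(d))$ for every $d$.
\item[(G2)] $o(d)=o(d')$ if and only if $d$ and $d'$ lie in the same gate of $g$.
\end{enumerate}

\begin{lem}\label{gates}
Given an extremal topological representative, there is another, with the same layers, whose exponentially growing strata all satisfy \textup{(G1)} and \textup{(G2)}.
\end{lem}

\begin{proof}
Let $g\colon S\to S$ be the layer of $H_r$. For each gate $\gamma$ at each vertex $v$ of $S$, add a new vertex $v_\gamma$, join it to $v$ by an edge called a \emph{spike,} and make the directions of $\gamma$ start at $v_\gamma$ instead of $v$. Send $v_\gamma$ to the vertex of the gate containing $Dg(\gamma)$, and use $g$ on the old vertices. By Lemma~\ref{stabilizers}, the vertex $v_\gamma$, its spike, and the directions of $\gamma$ have the same stabilizer. So this defines a substitute.

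Each spike maps onto a single spike, and collapsing the spikes recovers $g$. Lemma~\ref{substitute} therefore produces an extremal map with the same layers in which $H_r$ satisfies (G1) and (G2). It sends no spike and no edge of $H_r$ to a vertex. The other edges keep their endpoints, and those endpoints keep their images. Hence the new map is a topological representative, and any other stratum that satisfied (G1) and (G2) still does. Do this once for each exponentially growing stratum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rtt}]
Take an extremal map with the fewest orbits of edges. By Lemma~\ref{extremal} it is tidy, hence a topological representative. If $\varphi$ is irreducible, it has a single stratum. It then either sends edges to edges or is its own layer. In both cases it is a train track map, and we are done.

In general, let $f$ be the result of applying Lemma~\ref{gates}, and let $H_r$ be exponentially growing with layer $g$. For a direction $d$ in $H_r$, the first edge of $H_r$ in the segment $f(d)$ is $Dg(d)$. By (G1) the segment starts where this edge starts. So $Df(d)=Dg(d)$, which proves (EG-i). It also shows that a turn of $T$ in $H_r$ is legal for $f$ exactly when it is legal for $g$.

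Suppose $o(d)$ and $o(d')$ are distinct and joined in $T_{r-1}$. Then $\{d,d'\}$ is a turn of the layer, legal by (G2). Its image is legal, so $f(o(d))\ne f(o(d'))$ by (G1) and (G2). This is (EG-ii).

Finally, let $\sigma$ be $r$-legal, and consider a turn in $H_r$ taken by $f(\sigma)$. Since $T_{r-1}$ is invariant, it is either taken by $f(e)$ for an edge $e$ of $H_r$, or it is the image of a turn in $H_r$ taken by $\sigma$. It is legal in the first case because $g$ is a train track map, and in the second because $Df$ preserves legality. This is (EG-iii).
\end{proof}

\begin{rk}
The definition in \cite{Lyman} allows the tree to have leaves, but we can make it minimal. Prune the map $f$ just constructed until no leaves remain. No exponentially growing edge is removed, so the layers, (G1) and (G2) persist. Then collapse orbits of edges that are sent to vertices for as long as possible. Two vertices are identified in this process only if an iterate of $f$ identifies them. The result is an extremal topological representative on a minimal tree. It satisfies (G1), hence (EG-i) and (EG-iii).

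Its layers come from the old ones by identifying vertices, with $Dg$ unchanged. If (EG-ii) fails for $o(d)$ and $o(d')$, then an iterate of $f$ identified these vertices, so by (G1) and (G2) an iterate of $Dg$ identifies $d$ and $d'$. Thus two gates have merged, and by Lemma~\ref{stabilizers} the total number of orbits of gates in the layers has dropped. In that case apply Lemma~\ref{gates} and start again. This can happen only finitely often.
\end{rk}

\section{Locally Finite Trees}\label{locallyfinite}

It remains to treat item 2. First we check that it follows from the second hypothesis of \cite{Lyman}. A reduced tree $T''\in\D$ has no leaves, so it is minimal and any equivariant map $T\to T''$ is onto. Hence each edge stabilizer of $T''$ contains one of $T$, while each vertex stabilizer of $T''$ lies in one of $T$. If $T$ is locally finite, all these groups are commensurable, so $T''$ is locally finite too. If there are also only finitely many isomorphism types of reduced trees, their valences are bounded.

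From now on, let $N$ bound the valences of the reduced trees in $\D$. The following argument is in the spirit of Clay and Forester's study of monotone cycles in generalized Baumslag--Solitar groups \cite{CF}.

\begin{prop}\label{dichotomy}
A reduced tree $T\in\D$ either satisfies \textup{(N)}, or has a single orbit of edges, which can be invariantly oriented so that exactly one edge leaves each vertex.
\end{prop}

\begin{lem}\label{index}
Let $R$ be a minimal tree whose edge stabilizers are elliptic and in which every elliptic subgroup fixes a point. If $e$ is an edge of $R$ at $v$, and $K$ is elliptic with $F_e\le K\le F_v$, then $[K:F_e]\le N$.
\end{lem}

\begin{proof}
Let $F$ act diagonally on $V(R)\times T$. Equivariantly attach each end of each edge of $R$ to the corresponding copy of $T$, at a vertex fixed by the edge stabilizer. For the end of $e$ at $v$, use a vertex $x$ fixed by $K$. In the resulting tree, which need not be cocompact, the subgroups with fixed points are exactly the elliptic ones. So $T$ maps to it equivariantly, with image a tree in $\D$. Since $R$ is minimal, this image contains all the edges of $R$.

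Collapse the image to a reduced tree in $\D$. The collapsed subtree $C$ containing $x$ is bounded, since its stabilizer is elliptic and acts cocompactly on it. The $[K:F_e]$ edges $ke$, for $k\in K$, lead from $x$ into disjoint branches, which are unbounded because $R$ has no leaves. Each branch contains an edge leaving $C$. So $C$ becomes a vertex of valence at least $[K:F_e]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dichotomy}]
Suppose (N) fails. Then $\Psi(A)\subsetneq A$, where $A$ is the stabilizer of an edge and $\Psi$ is a power of $\Phi$ composed with an inner automorphism. For large $j$, the elliptic group $K=\Psi^{-j}(A)$ contains $A$ with index greater than $N$.

Collapse all the other orbits of edges to obtain a tree $R$. Among the edges of $R$ with stabilizer $A$, let $e=[u,v]$ be closest to the fixed set of $K$, with $v$ its nearer end. By Lemma~\ref{index}, $K$ does not fix $v$. The next edge toward the fixed set is a translate $te$. It is fixed by $A$, so $A\subsetneq tAt^{-1}$ by the choice of $e$. The elliptic groups $A_j=t^jAt^{-j}$ therefore increase strictly.

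If $tv=v$, they all lie in $F_v$, contradicting Lemma~\ref{index}. So $tu=v$, and $F$ is the HNN extension of $F_v$ in which $t$ conjugates $A_0$ to $A_1$. Since $A_0\le A_1$, we can rewrite this as
\[ F=F_v*_{A_1}\langle A_1,t\rangle, \]
where the second factor is an HNN extension of $A_1$ containing every $A_j$. If $F_v\ne A_1$, the Bass--Serre tree of this amalgam is minimal and contradicts Lemma~\ref{index}. So $F_v=A_1$ is elliptic. Hence $R\in\D$, and $R=T$ because $T$ is reduced. Orient $e$ from $u$ to $v$. As $F_u=t^{-1}F_vt=F_e$, exactly one edge leaves each vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{rtt}, only the second alternative of Proposition~\ref{dichotomy} remains. Let $f$ be a straight map of that tree $T$, and let $p$ send each vertex to the far end of its outgoing edge. The forward rays from any two vertices eventually coincide. So for an edge $[u,v]$ and large $n$, the vertices $p^nf(u)$ and $p^nf(v)$ lie on a common forward ray.

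Let $f'$ be the straight map given by $p^nf$ on vertices. It sends no edge to a vertex, because $T$ is reduced. Since there is one orbit of edges, either every edge maps to a forward segment or every edge maps to a backward segment. Thus $f'$ carries coherently oriented segments homeomorphically onto coherently oriented segments. It is a train track map with a single stratum, as required.
\end{proof}

\end{document}
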